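\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title[Hitting Times of Ehrenfest and Engset Processes]{A Uniform Approximation of the Hitting Times of Ehrenfest and Engset Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feuillet and Robert obtained limit laws for hitting times of the Ehrenfest and Engset processes in three separate regimes. This paper replaces them by one inequality in total variation, valid for all values of the population size, the rates, the capacity, the initial state and the target. After an affine normalization, the hitting time is within $K/\sqrt m$ of a hitting time of an Ornstein--Uhlenbeck process, where $K$ is an absolute constant and $m$ is an explicit size parameter. The levels of the diffusion are signed square roots of relative entropies. The order $1/\sqrt m$ is shown to be optimal. The proof relies on a comparison of Laplace exponents in the complex plane.
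\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection*{The Ehrenfest and Engset Processes}
Take $N$ independent particles, each switching from state $0$ to state $1$ at rate $\nu$ and back at rate $\mu$, with $\nu+\mu=1$. The number of particles in state $1$ is the Ehrenfest process. If a switch to $1$ is refused whenever this number equals a capacity $C$, one gets the Engset process, a loss system with $N$ sources and $C$ circuits. Its basic transient characteristics are the times needed to fill and to empty the system.

\subsection*{Limit Theorems for Hitting Times}
The closest earlier work is that of Feuillet and Robert~\cite{FR}. They compute Laplace transforms of hitting times with martingales, and derive limit laws when $\nu$ is fixed, $C/N\to\eta>0$ and the process starts from a boundary. The time to go from $0$ to $C$ is asymptotically Gaussian if $\eta<\nu$ and exponential if $\eta>\nu$. A third law appears when $C-N\nu$ is of order $\sqrt N$. The time to go from $C$ to $0$ is asymptotically exponential if $\eta>\nu$ or $C=N\nu+o(\sqrt N)$. These are convergences in distribution, with no rate.

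The case $\mu=\nu$ had been studied by Bingham~\cite{Bingham} and by Flajolet and Huillet~\cite{FH}. Xin et al.~\cite{Xin} give Laplace transforms for models with several urns. General results on exponential approximation and on concentration of hitting times can be found in Keilson~\cite{Keilson}, Aldous and Brown~\cite{AB} and Barrera et al.~\cite{BBF}. We are not aware of an error bound which holds across the regimes.

\subsection*{A Uniform Approximation}
Theorem~\ref{main} gives such a bound, in total variation and with no assumption on the parameters. In the situations of~\cite{FR} the error is $O(1/\sqrt N)$. The theorem also covers the transitions between the regimes, the emptying of a super-critical system, rates $\nu$ tending to $0$ or $1$, and initial states close to the target. Theorem~\ref{opt} shows that the order of the error is optimal.

The change of variable used is the one by which Zubkov and Serov~\cite{ZS} compare binomial and normal distribution functions. Comparing a second order equation with that of the parabolic cylinder functions is a classical idea, see Olver~\cite{Olver}, and Li and Wong~\cite{LW} for Krawtchouk polynomials. The proof also uses the spectral theory of strings, see Kac and Krein~\cite{KK} and Kent~\cite{Kent}, and standard dyadic Fourier estimates. Its main ingredient is Proposition~\ref{comp}, which is uniform in the complex Laplace variable and in the position of the boundary.

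\subsection*{Organization of the paper}
Section~\ref{secmodel} defines the model and states the results. Section~\ref{seclap} shows how Laplace exponents control the total variation distance, and Section~\ref{secdiff} compares the exponents of the process and of the diffusion. Sections~\ref{secsup}, \ref{secsub} and~\ref{seccrit} treat the super-critical, sub-critical and critical regimes. The lower bounds are proved in Section~\ref{secopt}.

\section{The Stochastic Model}\label{secmodel}

\subsection*{The birth and death process}
Let $\nu\in(0,1)$, $\mu=1-\nu$, and let $0\le r\le x<y\le N$ be integers. Put
\[
b(u)=\nu(N-u),\qquad d(u)=\mu u,\qquad \sigma^2=N\nu\mu,\qquad z_u=(u-N\nu)/\sigma .
\]
Consider the process on $\{r,\ldots,N\}$ which jumps from $k$ to $k+1$ at rate $b(k)$ and, if $k>r$, to $k-1$ at rate $d(k)$. Let $T$ be its hitting time of $y$ when it starts from $x$, and define
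\[
\ell=y-x,\qquad m=\min(y-x,\;N-y+N\mu).
\]
Upward hitting times of the Ehrenfest and Engset processes correspond to $r=0$. Downward ones are obtained by the symmetry $k\mapsto N-k$, which exchanges $\nu$ and $\mu$ and gives $r=N-C$. For the passage from $C$ to $0$, for example, the size parameter is $\min(C,N\nu)$.

\subsection*{The diffusion}
For $u\in[0,N]$, set
\[
V(u)=u\log\frac{u}{N\nu}+(N-u)\log\frac{N-u}{N\mu},\qquad
\zeta(u)=\operatorname{sgn}(u-N\nu)\sqrt{2V(u)}.
\]
Let $\xi=\zeta(x)$ and $\delta=\zeta(y)$. Let $\rho=\zeta(r)$ if $r\ge1$, and $\rho=-\infty$ if $r=0$. Denote by $\wt T$ the hitting time of $\delta$, from $\xi$, by the Ornstein--Uhlenbeck process
\[
\diff U(t)=-U(t)\diff t+\sqrt2\diff B(t)
\]
reflected upwards at $\rho$.

\subsection*{The main results}
For $X=T$ or $\wt T$, define
\[
X^\sharp=\frac{X-\E X}{\sd X}\ \text{ if }\xi\le0,\qquad
X^\sharp=\frac{X-\E X}{\E X}\ \text{ if }\xi>0,
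\]
where $\sd$ is the standard deviation.

\begin{theorem}[Uniform Approximation]\label{main}
There is an absolute constant $K$ such that, for all $N$, $\nu$ and $0\le r\le x<y\le N$,
\[
\dtv\bigl(T^\sharp,\wt T^\sharp\bigr)\le K/\sqrt m .
\]
\end{theorem}

\begin{theorem}[Optimality]\label{opt}
\begin{enumerate}
\item[(a)] There are absolute constants $c,K>0$ such that, for $0\le r\le x<y<N$ and $n=\min(y-x,N-y)$,
\[
c/\sqrt n\le\sup_{0<\nu<1}\ \inf_{a,\beta\in\R}\dtv\bigl(T,a+\beta\wt T\bigr)\le K/\sqrt n .
\]
\item[(b)] Fix a rational $\nu\ne1/2$, take $r=x=0$, $y=N\nu$, and let $N\to\infty$ with $N\nu$ an integer. Then
\[
\liminf_{N}\ \sqrt N\inf_{a,\beta,\tau}\dtv(T,a+\beta\tau)>0,
\]
where $\tau$ ranges over the hitting times of the non-reflected process $(U(t))$ between two arbitrary levels.
\end{enumerate}
\end{theorem}

Let $\cG$ be a standard normal variable and $\cE$ an exponential variable with mean $1$. Combined with Propositions~\ref{super} and~\ref{ouexp}, Theorem~\ref{main} gives
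\begin{align*}
\dtv(T^\sharp,\cG)&\le K\bigl(m^{-1/2}+\min(\delta^2,\xi^2-\delta^2)^{-1/2}\bigr)&&\text{if }\delta<0,\\
\dtv(T^\sharp,\cE-1)&\le K\bigl(m^{-1/2}+e^{-(\delta^2-\xi_+^2)/4}\bigr)&&\text{if }\delta>0.
\end{align*}
Up to a translation, the critical law of~\cite{FR} is the limit of $\wt T-\log|\xi|$ when $\rho=-\infty$, $\delta$ is fixed and $\xi\to-\infty$, see Relation~\eqref{DS}. The entropy in Proposition~8 of~\cite{FR} corresponds to the barrier height $\delta^2/2$.

Theorem~\ref{main} gives no information when $m$ is bounded; by Theorem~\ref{opt}(a) the approximation can then fail. The constant $K$ is not evaluated.

\subsection*{Conventions}
The letters $K$ and $c$ denote positive absolute constants which may change from line to line, and $\asymp$ is equality up to such constants. In the proof of Theorem~\ref{main} one may assume that $m$ is larger than any given constant.

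When $r=0$, the estimates are proved uniformly for finite $\rho\le\zeta(0)$. As $\rho\downarrow-\infty$, the hitting time increases and coincides with its limit with probability tending to $1$. It therefore converges in total variation together with its moments, and the estimates pass to the limit.

Since $b(u)=\sigma^2-\nu(u-N\nu)$, $d(u)=\sigma^2+\mu(u-N\nu)$ and $V'=\log(d/b)$, one has
\begin{equation}\label{elem}
|V'(u)|\ge\log\bigl(1+|u-N\nu|/\sigma^2\bigr),\qquad m\le4\sigma^2+|y-N\nu| .
\end{equation}
For the second inequality, use $m\le y$ if $\nu\le1/2$ and $m\le N-y+N\mu$ otherwise.

\section{Laplace Exponents}\label{seclap}

\subsection{Spectral Representation}
Each of the two processes is described by a \emph{string}, that is, a speed measure $M$ and a scale function $s$. For the birth and death process, $M$ gives the mass $\pi_k=\binom Nk\nu^k\mu^{N-k}$ to each $k\ge r$, and $s'=s'_k=1/(\pi_kb(k))$ on $(k,k+1)$. For the diffusion, $M$ has the standard normal density $\phi$ on $[\rho,\infty)$, and $s'=1/\phi$.

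In this section $(M,s)$ is either string, its left end is denoted by $r$, and $M(u)=M([r,u])$. For complex $\alpha$, let $f$ and $g$ solve
\[
f(u)=1+\int_r^ug\diff s,\qquad g(u)=\alpha\int_{[r,u]}f\diff M,
\]
and put $w=f'/f=s'g/f$. For the discrete string, $w(u,\alpha)$ is considered only at non-integer $u$.

The following facts are classical, see \cite{KK,Keilson,Kent}. Let $\lambda_1(u)<\lambda_2(u)<\cdots$ be the eigenvalues of $-(\diff/\diff M)(\diff/\diff s)$ with reflection at $r$ and killing at $u$. They are non-increasing in $u$, and $f(u)=\prod_j(1+\alpha/\lambda_j(u))$. The passage time $T_{u,u'}$ from $u$ to $u'>u$ has Laplace transform $f(u)/f(u')$; this is taken as a definition at non-integer points. Moreover
\begin{equation}\label{spec}
w(u,\alpha)=\int\frac{\alpha}{\lambda+\alpha}\,\varrho_u(\diff\lambda),\qquad
\int\frac{\varrho_u(\diff\lambda)}{\lambda}=M(u)s'(u),
\end{equation}
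for a positive measure $\varrho_u$ on $[\lambda_1(u),\infty)$. The Laplace exponent of $T_{x,y}$ is thus
\[
\Psi(\alpha)=\int_x^yw(u,\alpha)\diff u=\int\frac{\alpha}{\lambda+\alpha}\,\varrho(\diff\lambda),
\]
where $\varrho(\diff\lambda)=n(\lambda)\diff\lambda/\lambda$ and $n(\lambda)=\#\{j:\lambda_j(y)\le\lambda<\lambda_j(x)\}$. In particular
\begin{equation}\label{mom}
\E T_{x,y}=\int_x^yMs'\diff u,\qquad \Var T_{x,y}=2\int\frac{\varrho(\diff\lambda)}{\lambda^2}\le2\int_x^y\frac{Ms'}{\lambda_1(u)}\diff u .
\end{equation}

For $\alpha\notin(-\infty,0]$, put $\chi=\cos(\arg(\alpha)/2)$. Then $|t+\alpha t'|\ge\chi(t+|\alpha|t')$ for $t,t'\ge0$, so that
\begin{equation}\label{sector}
\chi|w(u,\alpha)|\le w(u,|\alpha|)\le|\alpha|M(u)s'(u).
\end{equation}
An integration by parts gives the energy identity
\begin{equation}\label{energy}
g(u)\overline{f(u)}=\alpha\int_{[r,u]}|f|^2\diff M+\int_r^u|g|^2\diff s .
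\end{equation}
Finally, $(\sd T_{r,u})^2=\sum_j\lambda_j(u)^{-2}$ is the squared Hilbert--Schmidt norm of the Green kernel $(s(u)-s(t\vee t'))_+$. The triangle inequality for this norm, and the Rayleigh quotient of $s(u)-s(\cdot\vee v)$, give for $r\le v\le u$
\begin{equation}\label{HS}
\sd T_{r,u}\le\sd T_{r,v}+M(u)(s(u)-s(v)),\qquad \frac1{\lambda_1(u)}\ge M(v)(s(u)-s(v)).
\end{equation}

\subsection{Total Variation Estimates}
Consider variables with a density and a Laplace exponent of the form
\begin{equation}\label{class}
\Psi(\alpha)=a\alpha-a'\alpha^2+\int\frac{\alpha}{\lambda+\alpha}\,\varrho(\diff\lambda),\qquad a\in\R,\ a'\ge0,\ \varrho\ge0.
\end{equation}
The function
\[
R(\omega)=\Re\Psi(i\omega)=a'\omega^2+\int\frac{\omega^2}{\lambda^2+\omega^2}\,\varrho(\diff\lambda)
\]
is non-decreasing for $\omega>0$, and $R(\omega)/\omega^2$ is non-increasing. Let $S=\{\alpha:|\arg\alpha|\le3\pi/4\}$.

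\begin{proposition}[Smoothing Inequalities]\label{smooth}
Let $X$, $\wt X$ have exponents $\Psi$, $\wt\Psi$ of the form~\eqref{class}, and let $R_*=\min(R,\wt R)$. Assume that $|\Psi-\wt\Psi|(\alpha)\le E(|\alpha|)$ on $S$, with $E$ non-decreasing and possibly infinite. Then
\begin{equation}\label{sm1}
\dtv(X,\wt X)\le K\int_0^\infty\min(1,E(\omega))\,e^{-cR_*(\omega)}\frac{\diff\omega}{\omega}.
\end{equation}
If $a=a'=0$ for both variables, then for any $\omega_1>0$ and any Borel set $I\subset(0,\infty)$,
\begin{multline}\label{sm2}
\dtv(X,\wt X)\le\P(\wt X\notin I)+K\int_{\omega_1}^\infty e^{-cR_*(\omega)}\frac{\diff\omega}{\omega}\\
+KE(4\omega_1)\bigl(1+\Psi(\omega_1)+\wt\Psi(\omega_1)\bigr)^2\int_I\frac{\diff t}{t}.
\end{multline}
\end{proposition}
\begin{proof}
Let $p$ be the difference of the densities. Take a smooth $\varphi$ supported in $[1/2,2]$ with $\sum_{j\in\mathbb Z}\varphi(2^{-j}\omega)=1$ for $\omega>0$, and define $p_j$ by $\hat p_j=\varphi(2^{-j}\cdot)\hat p$. Since $\int p=0$, one has $p=\sum_j2\Re p_j$ in $L^1$.

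By the Cauchy--Schwarz and Plancherel inequalities, if $F$ is supported in $[2^{j-1},2^{j+1}]$, its inverse Fourier transform has $L^1$ norm at most $K\sup(|F|+2^j|F'|)$. This norm is unchanged if $F$ is multiplied by $e^{it\omega}$.

Any exponent~\eqref{class} satisfies $\omega^2|\Psi''(i\omega)|\le2R(\omega)$ and $\omega|\Im\Psi'(i\omega)|\le2R(\omega)$. With $t=\Re\Psi'(i2^j)$, the function $F(\omega)=e^{it\omega-\Psi(i\omega)}$ therefore satisfies, on the above interval,
\[
|F|+2^j|F'|\le K(1+R)e^{-R}\le Ke^{-R/2}.
\]
Apply this to $\Psi$ and $\wt\Psi$ separately. Apply it also to the convex combinations in
\[
e^{-\Psi}-e^{-\wt\Psi}=-(\Psi-\wt\Psi)\int_0^1e^{-\theta\Psi-(1-\theta)\wt\Psi}\diff\theta,
\]
bounding the derivatives of $\Psi-\wt\Psi$ by Cauchy's formula on $|\alpha-i\omega|\le\omega/2$. This gives
\[
\|p_j\|_1\le K\min(1,E(2^{j+2}))\,e^{-R_*(2^{j-1})/2},
\]
and \eqref{sm1} follows by summation.

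For~\eqref{sm2}, use $\dtv(X,\wt X)\le\P(\wt X\notin I)+\int_I|p|$, and the previous bound when $2^j>\omega_1$. When $2^j\le\omega_1$, note that $\omega^k|\Psi^{(k)}(i\omega)|\le K\Psi(\omega)$ for $k=1,2$. Two integrations by parts give
\[
|p_j(t)|\le KE(4\omega_1)\bigl(1+\Psi(\omega_1)+\wt\Psi(\omega_1)\bigr)^2\,2^j\min\bigl(1,(2^jt)^{-2}\bigr),
\]
and $\sum_j2^j\min(1,(2^jt)^{-2})\le K/t$.
\end{proof}

\begin{proposition}[Gaussian Criterion]\label{gauss}
Let $X=T_{x,y}$. If $\lambda_1(y)\ge c\Lambda$ and $R(\omega)\ge ch\log(1+\omega^2/\Lambda^2)$ for all $\omega$, with $\Lambda>0$ and $h\ge1$, then
\[
\dtv\bigl((X-\E X)/\sd X,\cG\bigr)\le K/\sqrt h .
\]
\end{proposition}
\begin{proof}
Rescale so that $\Var X=1$. Letting $\omega\to0$ gives $\Lambda^2\ge ch$. On $S$ one has $|\Psi(\alpha)-\alpha\E X+\alpha^2/2|\le K|\alpha|^3/\Lambda$. Also $R(\omega)\le\omega^2/2$ everywhere, and $R(\omega)\ge c\omega^2$ for $\omega\le\Lambda$. The right-hand side of~\eqref{sm1} is thus at most $K/\Lambda+Ke^{-ch}$.
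\end{proof}

For $x\le v<y$, put
\[
\Theta(v)=\int_{(v,y)}(s(u)-s(v))\,M(\diff u).
\]
This bounds the trace of the Green kernel of $(v,y)$ with killing at both ends. Killing at $v$ is a constraint of codimension one. By the min-max principle, $\lambda_{j+1}(y)$ is therefore at least the $j$th smallest element in the union of the spectra of $[r,v)$ and $(v,y)$. Consequently
\begin{equation}\label{inter}
\max\Bigl(\sum_{j\ge2}\lambda_j(y)^{-2},\ \sum_{j\ge1}\lambda_j(x)^{-2}\Bigr)\le\bigl(\sd T_{r,v}+\Theta(v)\bigr)^2,
\end{equation}
and, taking $v=x$, $\E T_{x,y}\le1/\lambda_1(y)+\Theta(x)$.

\begin{proposition}[Exponential Criterion]\label{expo}
Let $X=T_{x,y}$, $x\le v<y$ and $\gamma=\lambda_1(y)(\sd T_{r,v}+\Theta(v))$. Then $(X-\E X)/\sd X$ is within $K\gamma$ of $\cE-1$ in total variation. If $v=x$, so is $X/\E X-1$.
\end{proposition}
\begin{proof}
One may assume that $\lambda_1(y)=1$ and $\gamma<1/2$. By~\eqref{inter}, $|\Var X-1|\le\gamma^2$ and $n=1$ on $[1,1/\gamma)$. Splitting $\varrho$ at $1/\gamma$ gives $X=X_1+X_2$ with independent terms. Here $X_1$ equals $0$ with probability $\gamma$ and is distributed as $\cE$ otherwise. Thus $\Var X_1=1-\gamma^2$ and $\Var X_2\le2\gamma^2$.

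Since $\dtv(\cE+t,\cE)\le|t|$, the variable $X-\E X_2$ is within $K\gamma$ of $\cE$. The first claim follows because $\E X-\E X_2=1-\gamma$. If $v=x$, then $\E X\le1+\gamma$, so $0\le\E X_2\le2\gamma$, which gives the second.
\end{proof}

\section{A Diffusion Picture}\label{secdiff}
From now on, letters without a tilde refer to the birth and death process. Letters with a tilde refer to the diffusion, read in the variable $u$ through $\zeta$. The function $w$ of the diffusion in its own variable $z$ is denoted by $w^\circ$, so that $\wt w(u,\alpha)=\zeta'(u)w^\circ(\zeta(u),\alpha)$. Statements of this section which involve $\sigma$ assume that $\sigma$ is large.

For $|u-N\nu|\le\sigma^2/2$, put $\epsilon=(1+|z_u|)/\sigma$ and $q(u)=\pi_{\lfloor u\rfloor}$. On this interval $V''=\sigma^2/(bd)=\sigma^{-2}e^{O(\epsilon)}$, hence $\zeta=z_ue^{O(\epsilon)}$ and $\sigma\zeta'=e^{O(\epsilon)}$. Stirling's formula reads $\pi_k=(V''(k)/2\pi)^{1/2}e^{-V(k)+O(\sigma^{-2})}$. It follows that
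\begin{equation}\label{stirling}
q=\frac{\phi(\zeta)}{\sigma}e^{O(\epsilon)},\qquad \wt M'=qe^{O(\epsilon)},\qquad \wt s'=s'e^{O(\epsilon)},\qquad qs'\asymp\sigma^{-2}.
\end{equation}

\begin{proposition}[A Priori Bounds]\label{apriori}
Fix $z_0\ge1$; the constants in (b) and (c) depend on it.
\begin{enumerate}
\item[(a)] For $\omega>0$, $w^\circ(z,\omega)\le z_++\sqrt\omega$. For the discrete string and $r\le k<N\nu$, $\lambda_1(k+1)\ge(N\nu-k)^2/(4b(k))$.
\item[(b)] For the diffusion in its own variable and $z\le z_0$,
\[
Ms'\le\frac{K}{1+|z|},\qquad\lambda_1(z)\ge c(1+z^2),\qquad\Var T_{\rho,z}\le\frac K{1+z^2}.
\]
\item[(c)] For both strings and $-\sigma^2/2\le u-N\nu\le z_0\sigma$,
\[
Ms'\le\frac{K}{\sigma(1+|z_u|)},\qquad\lambda_1(u)\ge c(1+z_u^2),\qquad\Var T_{r,u}\le\frac K{1+z_u^2}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
The first bound follows from $\partial_zw^\circ=\omega+zw^\circ-(w^\circ)^2$ and $w^\circ(\rho,\omega)=0$. On $\{r,\ldots,k\}$, the decreasing function $j\mapsto(d(k)/b(k))^{j/2}$ is a positive supersolution for the value $(\sqrt{b(k)}-\sqrt{d(k)})^2$. This gives the second bound, the case $k=0$ being trivial.

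For $z<0$, the function $t\mapsto e^{zt/2}$ gives in the same way $\lambda_1(z)\ge z^2/4$. Also $Ms'\le1/|z|$. With~\eqref{mom}, this proves (b) for $z\le-1$. For $-1\le z\le z_0$, use \eqref{HS} and $\lambda_1(z)^{-2}\le\Var T_{\rho,z}$. This also proves (c) for the diffusion.

For the discrete string, let $A=N\nu-k>0$. As $\pi_{j-1}/\pi_j\le d(k)/b(k)$ for $j\le k$, one has $M(k)s'_k\le1/A$. By (a) and~\eqref{mom}, $\Var T_{k,k+1}\le8(\sigma^2+A)/A^3$. Summing gives (c) for $z_u\le-1$. The remaining range is treated as before, since $s'\asymp1/\sigma$ there.
\end{proof}

\begin{proposition}[Comparison of the Strings]\label{comp}
If $u>r$, $|u-N\nu|\le\sigma^2/4$, $\alpha\notin(-\infty,0]$ and $|\alpha|\le\sigma^2$, then
\begin{equation}\label{comp1}
|w-\wt w|(u,\alpha)\le K\chi^{-5}\biggl(\frac{|\alpha|}{\sigma^2}+\frac{1+|z_u|+\sqrt{|\alpha|}}{\sigma}\,\wt w(u,|\alpha|)\biggr).
\end{equation}
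Consequently, with constants depending on $z_0$ in the first case,
\begin{equation}\label{comp2}
|w-\wt w|(u,\alpha)\le\frac{K\chi^{-5}}{\sigma^2}\times
\begin{cases}|\alpha|&\text{if }z_u\le z_0,\\ |\alpha|+1+z_u^2&\text{in all cases.}\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
Let $u_0=\max(r,\lceil N\nu-\sigma^2/2\rceil)$. For $v\in[u_0,u]$, set
\[
\epsilon_\alpha(v)=\frac{1+|z_v|+\sqrt{|\alpha|}}{\sigma},\qquad h=|\alpha|q|f|^2+s'|g|^2,\qquad\wt h=|\alpha|q|\wt f|^2+s'|\wt g|^2 .
\]
Put $P(v)=\pi_k(k+1-v)$ on $[k,k+1)$, so that $\diff M=q\diff v+\diff P$. The corrected Wronskian $J=g\wt f-f\wt g-\alpha Pf\wt f$ is absolutely continuous, and
\[
J'=\alpha f\wt f\,(q-\wt M')+g\wt g\,(\wt s'-s')-\alpha P\,(g\wt fs'+f\wt g\wt s').
\]
By~\eqref{stirling}, $|J'|\le K\epsilon_\alpha(h\wt h)^{1/2}$.

If $u_0=r$, then $J(u_0)=0$. Otherwise consider $v\in[u_0,N\nu-\sigma^2/4]$. By~\eqref{sector} and Proposition~\ref{apriori}(c),
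\[
|J(v)|\le K\chi^{-1}\sigma|\alpha|q|f\wt f|\le K\chi^{-1}\sigma(h\wt h)^{1/2}.
\]
Average the inequality $|J(u)|\le|J(v)|+\int_{u_0}^u|J'|$ over this interval, whose length is of order $\sigma^2$. In both cases one obtains
\begin{equation}\label{wr}
|J(u)|\le K\chi^{-1}\Bigl(\int_{u_0}^u\epsilon_\alpha h\Bigr)^{1/2}\Bigl(\int_{u_0}^u\epsilon_\alpha\wt h\Bigr)^{1/2}.
\end{equation}

Let $H(v)=\int_{u_0}^vh$. On $[k,k+1)$, $g$ is constant and $f(t)=f(k)+gs'_k(t-k)$. Moreover $|\alpha|qs'\le K$. Hence $H(v)$ is at most $K$ times
\[
|\alpha|\int_{[r,v]}|f|^2\diff M+\int_r^v|g|^2\diff s .
\]
By~\eqref{energy} and~\eqref{sector},
\[
H(v)\le K\chi^{-2}|f(v)|^2\,w(v,|\alpha|)/s'(v).
\]
For $v\le N\nu$ one has $M(v)\le K\sigma q(v)$, and therefore $H(v)\le K\chi^{-2}\sigma h(v)$. Since $\epsilon_\alpha(v)\le\epsilon_\alpha(u)+(u\wedge N\nu-v)_+/\sigma^2$, Fubini's theorem gives
\begin{align*}
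\int_{u_0}^u\epsilon_\alpha h&\le\epsilon_\alpha(u)H(u)+K\chi^{-2}H(u)/\sigma\\
&\le K\chi^{-4}\epsilon_\alpha(u)|f(u)|^2\,w(u,|\alpha|)/s'(u).
\end{align*}
The same argument applies to $\wt h$.

Multiply~\eqref{wr} by $s'/|f\wt f|$ and use~\eqref{stirling} to get, at the point $u$,
\[
|w-\wt w|(\alpha)\le K|\alpha|/\sigma^2+K\chi^{-5}\epsilon_\alpha\Bigl(\sqrt{w(|\alpha|)\wt w(|\alpha|)}+\wt w(|\alpha|)\Bigr).
\]
For $\alpha>0$ this implies $w\le K(\wt w+\alpha/\sigma^2)$, because $\epsilon_\alpha\le K$. Substituting this bound yields~\eqref{comp1}. Relation~\eqref{comp2} then follows from~\eqref{sector} and Proposition~\ref{apriori}.
\end{proof}

The singular factor $\chi^{-5}$ will be removed by the following remark. Let $F$ be holomorphic near the disc $|\alpha-\alpha_0|\le\kappa$, with $\alpha_0$ real. On this disc,
\begin{equation}\label{removal}
|F(\alpha)|\le(\kappa/|\Im\alpha|)^5\quad\text{implies}\quad|F(\alpha)|\le K\ \text{ for }|\alpha-\alpha_0|\le\kappa/2 .
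\end{equation}
To see this, apply the maximum principle to $(1-(\alpha-\alpha_0)^2/\kappa^2)^5F(\alpha)$. Note that $\chi\ge|\Im\alpha|/(2|\alpha|)$.

\begin{proposition}[Decay of Characteristic Functions]\label{lower}
\begin{enumerate}
\item[(a)] For $z>\rho$ and $\omega>0$,
\[
\Re w^\circ(z,i\omega)\ge c\,\omega^2\min\bigl(z-\rho,(1+z^2+\omega)^{-1/2}\bigr)^3 .
\]
\item[(b)] For both strings, $u>r$, $|u-N\nu|\le\sigma^2/8$ and $0<\omega\le\sigma^2$,
\[
\Re w(u,i\omega)\ge c\,\frac{\omega^2}{\sigma^4}\min\bigl(u-r,\sigma(1+z_u^2+\omega)^{-1/2}\bigr)^3 .
\]
\item[(c)] For all values of the parameters, $2R(\omega)\ge\sum_{k=x}^{y-1}\log(1+\omega^2/b(k)^2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\alpha=i\omega$. Suppose that on $[u-l,u]$ one has $s'\asymp s'(u)$ and $|w|\le K/l$, and that $M([u-l,u-l/2])\ge c\kappa l/s'(u)$. Then $|f|\asymp|f(u)|$ on this interval. The imaginary part of~\eqref{energy} gives $|g|\ge c\omega\kappa l|f(u)|/s'(u)$ on $[u-l/2,u]$. Its real part then gives $\Re w(u,i\omega)\ge c\kappa^2\omega^2l^3$.

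For (a), take $\kappa=1$ and let $l$ be the minimum in the statement. The hypotheses hold by~\eqref{sector} and Proposition~\ref{apriori}(a). This also proves (b) for the diffusion.

For the discrete string, take $\kappa=\sigma^{-2}$ and $l=\min(u-r,8\sigma(1+z_u^2+\omega)^{-1/2})$. The bound on $|w|$ comes from~\eqref{comp1} and Proposition~\ref{apriori}(a). The bound on the mass holds because either $l\ge4$ or the interval contains the atom at $r$.

Finally, $f(k+1)/f(k)=1+i\omega/b(k)+s'_kg(k-)/f(k)$. By~\eqref{energy} the last term has non-negative real and imaginary parts, which proves (c).
\end{proof}

Suppose that $|y-N\nu|\le\sigma^2/8$. By (c), and by (a) applied on $[\zeta(y-1/2),\delta]$, one has $R_*(\omega)\ge c\log(\omega/\sigma^2)-K$. For any fixed $c_1,c_2>0$, it follows that
\begin{equation}\label{tail}
\int_{c_1\sigma^2}^\infty e^{-c_2R_*(\omega)}\frac{\diff\omega}{\omega}\le Ke^{-c_2R_*(c_1\sigma^2)/2}.
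\end{equation}
Replacing $\wt T$ by $a+\beta\wt T$ with $\beta\in[1/2,2]$ changes $\wt R$ by at most a factor $4$. This is used below without further comment.

Write $\cL F(\alpha)=F(\alpha)-\alpha F'(0)$, and define
\[
\Lambda=1+z_y^2+\frac{\sigma^2}{(y-r)^2},\qquad L(\omega)=\min\Bigl(\frac\ell\sigma,\sqrt{\Lambda+\omega}\Bigr),\qquad Q(\omega)=\frac{\omega^2L(\omega)}{\Lambda+\omega}.
\]

\begin{proposition}[Comparison of Centered Exponents]\label{left}
Assume that $-\sigma^2/16\le y-N\nu\le z_0\sigma$. Let $\Omega$ be the set of $\alpha$ such that $|\alpha|\le c\Lambda$, or $\alpha\in S$ and $|\alpha|\le c\sigma^2$. For $\alpha\in\Omega$ and $\beta\in[1/2,2]$,
\[
|\cL(\Psi-\wt\Psi)(\alpha)|\le K\frac{Q(|\alpha|)}{\sigma},\qquad
|\cL(\wt\Psi(\beta\,\cdot)-\wt\Psi)(\alpha)|\le K|\beta-1|\frac{Q(|\alpha|)}{\sqrt\Lambda},
\]
with constants depending on $z_0$.
\end{proposition}
\begin{proof}
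Let $u_1=N\nu-\sigma^2/4$. For $\max(x,u_1)<u<y$, put $\Lambda_u=\Lambda+z_u^2\le K\sigma^2$. Both strings satisfy
\[
\lambda_1(u)\ge c\Lambda_u,\qquad M(u)s'(u)\le K/(\sigma\sqrt\Lambda).
\]
This follows from Proposition~\ref{apriori}(c) if $y-r>\sigma$. If $y-r\le\sigma$, use in addition $Ms'\le K(y-r)/\sigma^2$ and $1/\lambda_1(y)\le\E T_{r,y}$.

The function $(w-\wt w)/\alpha$ is thus holomorphic for $|\alpha|<c\Lambda_u$. By~\eqref{comp2} and~\eqref{removal}, it is bounded by $K/\sigma^2$ on a smaller such disc and on $S\cap\{|\alpha|\le\sigma^2\}$. Schwarz's lemma gives the first of the following bounds on $\Omega$, and \eqref{spec} gives the second:
\[
|\cL(w-\wt w)|\le\frac{K}{\sigma^2}\frac{|\alpha|^2}{\Lambda_u+|\alpha|},\qquad
|\partial_\beta\cL(\wt w(u,\beta\,\cdot))|\le\frac K{\sigma\sqrt\Lambda}\frac{|\alpha|^2}{\Lambda_u+|\alpha|}.
\]
The integral of $|\alpha|^2/(\Lambda_u+|\alpha|)$ over these $u$ is at most $K\sigma Q(|\alpha|)$.

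It remains to consider $[x,u_1]$ when $x<u_1$. For each string, the corresponding variance is at most $K/\sigma^2$ by Proposition~\ref{apriori}(c), and the spectrum lies above $c\Lambda$. The contributions to the two left-hand sides are therefore at most $K|\alpha|^2/\sigma^2$ and $K|\beta-1||\alpha|^2/\sigma^2$. In this case $\ell\ge\sigma^2/8$, so that $Q(|\alpha|)\ge c|\alpha|^2/\sigma$. Since $\sqrt\Lambda\le K\sigma$, both contributions are of the required order.
\end{proof}

\section{Super-Critical Regime}\label{secsup}
When the target is well below $N\nu$, both hitting times are nearly Gaussian.

\begin{proposition}\label{super}
If $\delta<0$ and $h=\min(\delta^2,\xi^2-\delta^2)$, then $\dtv(\wt T^\sharp,\cG)\le K/\sqrt h$. For any fixed $c_0>0$, if $y\le N\nu-c_0\sigma^2$, then $T^\sharp$ and $\wt T^\sharp$ are both within $K/\sqrt m$ of $\cG$, with $K$ depending on $c_0$.
\end{proposition}
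\begin{proof}
One may assume that $h\ge1$. With $l=\min(\delta-\xi,|\delta|)$, one has $l|\delta|\asymp h$. Proposition~\ref{lower}(a), applied on $[\delta-l/2,\delta]$, gives
\[
\wt R(\omega)\ge\frac{cl\omega^2}{(\delta^2+\omega)^{3/2}}\ge ch\log(1+\omega^2/\delta^4).
\]
By Proposition~\ref{apriori}(b), Proposition~\ref{gauss} applies with $\Lambda=\delta^2$.

Now let $y\le N\nu-c_0\sigma^2$. By~\eqref{elem}, $\xi^2-\delta^2\ge c\ell$ and $\delta^2\ge c(N\nu-y)\ge cm$. Hence $h\ge cm$.

For the birth and death process, take $\Lambda=b(y-1)$. Then $\Lambda\le K(N\nu-y+1)$, so Proposition~\ref{apriori}(a) gives $\lambda_1(y)\ge c\Lambda$. At least $\min(\ell,N-y+1)\ge m/2$ integers $k\in[x,y)$ satisfy $b(k)\le2\Lambda$. Propositions~\ref{lower}(c) and~\ref{gauss} complete the proof.
\end{proof}

\section{Sub-Critical Regime}\label{secsub}
In this section $y>N\nu$. Put
\[
A=y-N\nu,\qquad\theta=\min(1,A/\sigma^2),\qquad\ell'=y-\max(x,N\nu).
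\]
Note that $\ell'\le m$. The quantity $\theta\ell'$ measures the barrier which the process has to cross.

\subsection*{High Barriers}
\begin{proposition}\label{ouexp}
For $\rho\le\xi<\delta$ with $\delta>0$, and $h=(\delta^2-\xi_+^2)/2$, one has $\dtv(\wt T^\sharp,\cE-1)\le Ke^{-h/2}$.
\end{proposition}
\begin{proof}
Work in the variable $z$ and assume that $h\ge1$. Let $v=\xi_+$ and $v'=\sqrt{v^2+h}$. Then $M(v')\ge c\phi(v)/(1+v)$, and $M(v')\ge c$ if $\rho<0$. By~\eqref{HS} and Proposition~\ref{apriori}(b),
\[
\frac1{\lambda_1(\delta)}\ge\frac{cM(v')}{\delta\phi(\delta)},\qquad\sd T_{\rho,v}\le\frac{KM(v')}{(1+v)\phi(v)}.
\]
As $\phi$ decreases on $[v,\delta]$, one has $\Theta(v)\le(\delta-v)^2\le4h^2/\delta^2$. Since $\delta\le v+\sqrt{2h}$ and $1+v\le2\delta$, Proposition~\ref{expo} applies with $\gamma\le Kh^2e^{-h}$.
\end{proof}

\begin{proposition}\label{high}
If $\theta\ell'\ge\log^2m$, then $T^\sharp$ and $\wt T^\sharp$ are both within $K/m$ of $\cE-1$.
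\end{proposition}
\begin{proof}
By~\eqref{elem}, $\delta^2-\xi_+^2\ge c\theta\ell'$, which settles the case of $\wt T$.

For $T$, apply Proposition~\ref{expo} with $v=\max(x,\lceil N\nu\rceil)$. By~\eqref{HS}, $1/\lambda_1(y)\ge M(v)s'_{y-1}$. Since $\log(s'_k/s'_{k-1})=V'(k)$, Relation~\eqref{elem} gives
\begin{equation}\label{geom}
s'_j\le s'_{y-1}\,e^{-c\theta(y-1-j)},\qquad N\nu\le j<y.
\end{equation}
As $s'_k$ increases for $k\ge v$, and $\pi_ks'_{k-1}=1/d(k)$,
\begin{equation}\label{theta}
\Theta(v)\le\sum_{v<k<y}\frac{k-v}{d(k)}\le\frac{\ell'^2}{d(v)}\le\ell'^2M(v)s'_v .
\end{equation}
With $v_0=\max(r,\lceil N\nu\rceil)$, Relation~\eqref{HS} gives
\[
\sd T_{r,v}\le\sd T_{r,v_0}+M(v)\sum_{v_0\le j<v}s'_j .
\]

The first term vanishes unless $r<v_0=\lceil N\nu\rceil$. In that case
\[
\sd T_{r,v_0}\le K(1+\sigma^2)M(v_0)s'_{v_0}.
\]
For large $\sigma$ this follows from Proposition~\ref{apriori}(c) and $M(v_0)s'_{v_0}\ge\sigma^{-2}$. For bounded $\sigma$, the inequality $N\mu\ge m/2$ forces $\nu\le1/2$, so $v_0$ is bounded. One then uses $\sd T_{r,v_0}\le\E T_{r,v_0}$ and the fact that $\E T_{k,k+1}=M(k)s'_k$ increases with $k$.

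Since $\sigma^2\le A/\theta$ and $\theta\ge1/m$, Relation~\eqref{geom} now yields
\[
\gamma\le K(m^2+\theta^{-1})e^{-c\theta\ell'}+K(1+A/\theta)e^{-c\theta A}\le Km^2e^{-c\theta\ell'/2}\le K/m.\qedhere
\]
\end{proof}

\subsection*{Low Barriers}
When the process starts above $N\nu$, it may either reach $y$ quickly or first fall back. The two time scales can be arbitrarily far apart, which is the reason for Relation~\eqref{sm2}.

\begin{proposition}\label{mix}
If $x>N\nu$ and $\theta\ell'<\log^2m$, then $\dtv(T^\sharp,\wt T^\sharp)\le K(\log m)^{14}/m$.
\end{proposition}
\begin{proof}
Here $\ell'=\ell=m$. Hence $\theta=A/\sigma^2<\log^2m/m$, and $\sigma$ is large because $A\ge m$. With $l=m/\sigma\le z_y$, one has $\delta-\xi\asymp l$ and $l(1+z_y)\le2\log^2m$.

Let $\beta=\E T/\E\wt T$. Divide~\eqref{comp1} by $\alpha$, let $\alpha\downarrow0$ and integrate in $u$. Since $\E\wt T\ge(\delta-\xi)^2/2$, this gives $|\beta-1|\le K\log^2m/m$. By Proposition~\ref{apriori}(a),
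\begin{equation}\label{up}
\wt\Psi(\omega)\le Kl(z_y+\sqrt\omega).
\end{equation}

Apply~\eqref{sm2} to $T$ and $\beta\wt T$, with $\omega_1=l^{-2}\log^6m$. By \eqref{comp2} and~\eqref{up}, one can take $E(4\omega_1)\le K\log^6m/m$, and both exponents are at most $K\log^3m$ at $\omega_1$. Proposition~\ref{lower}(b), applied on $[y-\ell/2,y]$, gives $R_*(\omega)\ge cl\sqrt\omega$ for $\omega_1\le\omega\le\sigma^2$. With~\eqref{tail}, the integral over $\omega\ge\omega_1$ is at most $K/m$. It is thus enough to find a set $I$ such that
\[
\P(\wt T\notin I)\le K/m\qquad\text{and}\qquad\int_I\frac{\diff t}t\le K\log^2m .
\]

First, $\P(\wt T\le1/\omega_1)\le e^{1-\wt\Psi(\omega_1)}\le K/m$, because $\wt\Psi\ge\wt R/2$. If $l(1+z_y)\le1/m$, then~\eqref{up} gives
\[
\P(\wt T\ge m^2l^2)\le K\wt\Psi\bigl(1/(m^2l^2)\bigr)\le K/m,
\]
and $I=[1/\omega_1,m^2l^2]$ is suitable.

Otherwise let $H=\max(\log^2m,(\delta^2-\xi^2)/2)$, so that $H\le K\log^2m$. Put $\rho'=\rho$ if $\delta^2-\rho_+^2\le2H$, and $\rho'=\sqrt{\delta^2-2H}\in(\rho_+,\xi]$ if not. Let $T'$ be the hitting time of $\delta$ from $\xi$ with reflection at $\rho'$. By~\eqref{mom},
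\[
\E T'\le\frac{Kle^H}{1+\rho'_+}\le\frac{Kl\sqrt He^H}{1+\delta}\le Kml^2\sqrt He^H,
\]
so that $\P(T'\ge e^{2H}l^2)\le K/m$. If $\rho'=\rho$, take $I=[1/\omega_1,e^{2H}l^2]$.

If $\rho'>\rho$, the exit time from $(\rho',\delta)$ is at most $T'$. After an exit at $\rho'$, there remains a passage time $T''$ from $\rho'$ to $\delta$. By Proposition~\ref{ouexp}, $T''/\E T''\in[1/m,m]$ except with probability $K/m$. One can take
\[
I=[1/\omega_1,\,2e^{2H}l^2]\cup[\E T''/m,\,2m\E T''].\qedhere
\]
\end{proof}

\begin{proposition}\label{meta}
There is an absolute constant $z_0$ such that, if $x\le N\nu$, $z_y\ge z_0$ and $\theta\ell'<\log^2m$, then $\dtv(T^\sharp,\wt T^\sharp)\le K/\sigma\le K/\sqrt m$.
\end{proposition}
\begin{proof}
Write $Z=z_y$. Here $\ell'=A$, so \eqref{elem} excludes $\theta=1$. Hence $m\le5\sigma^2$ and $Z\le\log m\le3\log\sigma$. The results of Section~\ref{secdiff} are used with their parameter $z_0$ equal to $1$, so the constants below do not depend on the $z_0$ of the statement.

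Let $v=\lceil N\nu\rceil$. For both strings, $\sd T_{r,v}\le K$ by Proposition~\ref{apriori}(c). Also $\Theta(v)\le KZ^2$, as in~\eqref{theta} and in the proof of Proposition~\ref{ouexp}. Relation~\eqref{HS} at the point $N\nu+\sigma$, together with~\eqref{stirling}, gives $\lambda_1:=\lambda_1(y)\le e^{-Z^2/3}$ when $Z$ is large. Decompose
\[
\Psi(\alpha)=\log(1+\alpha/\lambda_1)+\Psi_2(\alpha),
\]
and $\wt\Psi$ likewise. By~\eqref{inter}, the eigenvalues occurring in $\Psi_2$ and $\wt\Psi_2$ satisfy $\sum\lambda^{-2}\le KZ^4$. They therefore exceed $4\kappa$, where $\kappa=c/Z^2$. If $z_0$ is large, $\lambda_1$ and $\wt\lambda_1$ are less than $\kappa/4$.

Use Proposition~\ref{left} on $[x,v]$, where $Q(\omega)\le\omega^2$, and Relation~\eqref{comp2} on $[v,y]$. There is a real $a$ such that
\begin{equation}\label{D0}
|\Psi(\alpha)-\wt\Psi(\alpha)-a\alpha|\le K\chi^{-5}Z^3(1+|\alpha|^2)/\sigma
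\end{equation}
for $\alpha\in S$ with $|\alpha|\le c\sigma^2$, and for non-real $\alpha$ with $|\alpha|\le2\kappa$.

In the annulus $\kappa/4<|\alpha|<4\kappa$, the function on the left extends holomorphically as
\[
\log\frac{\wt\lambda_1}{\lambda_1}+\log\frac{1+\lambda_1/\alpha}{1+\wt\lambda_1/\alpha}+F(\alpha),\qquad F=\Psi_2-\wt\Psi_2-a\alpha .
\]
By~\eqref{removal} at $\alpha_0=-\kappa$, it is bounded by $KZ^3/\sigma$ on the whole circle $|\alpha|=\kappa$. Its mean on this circle is $\log(\wt\lambda_1/\lambda_1)$, which thus obeys the same bound. It follows that $|F|\le KZ^3/\sigma$ for $|\alpha|\le\kappa$, and that $F$ satisfies~\eqref{D0} on $S$. By Schwarz's lemma,
\[
|\cL F(\alpha)|\le KZ^7|\alpha|^2/\sigma,\qquad\alpha\in S,\ |\alpha|\le c\sigma^2 .
\]

Since $\Var T=\lambda_1^{-2}-\Psi_2''(0)$, and similarly for $\wt T$, the ratio $\beta=\sd T/\sd\wt T$ satisfies $|\beta-1|\le KZ^3/\sigma$. For $t,t'>0$ and $\alpha\in S$,
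\begin{equation}\label{logs}
|\cL\log(1+t\alpha)-\cL\log(1+t'\alpha)|\le K|\alpha|^2|t^2-t'^2| .
\end{equation}
Summing over the eigenvalues of $\wt\Psi_2$ shows that $\cL(\Psi_2-\wt\Psi_2(\beta\,\cdot))$ obeys the same bound as $\cL F$. As $T$ and $\beta\wt T$ have equal variances, this implies $|\lambda_1^{-2}-\beta^2\wt\lambda_1^{-2}|\le KZ^7/\sigma$. Using~\eqref{logs} again, one can apply~\eqref{sm1} to $T-\E T$ and $\beta(\wt T-\E\wt T)$ with
\[
E(\omega)=KZ^7\omega^2/\sigma,\qquad\omega\le c\sigma^2 .
\]

For both strings $n=1$ on $[e^{-Z^2/3},\kappa]$. Hence $R_*(\omega)\ge cZ^2$ for $\omega\ge e^{-Z^2/6}$. Proposition~\ref{lower}(b), applied on $[N\nu+\sigma/2,N\nu+\sigma]$, gives $R_*(\omega)\ge c\sqrt\omega$ for $1\le\omega\le\sigma^2$. With~\eqref{tail}, the distance is at most $KZ^7e^{-cZ^2}/\sigma+Ke^{-c\sigma}\le K/\sigma$.
\end{proof}

\section{Critical Regime}\label{seccrit}
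The constant $z_0$ is now the one of Proposition~\ref{meta}.

\begin{proposition}\label{crit}
There is an absolute constant $c_0>0$ such that, if $x\le N\nu$ and $-c_0\sigma^2\le y-N\nu\le z_0\sigma$, then
\[
\dtv(T^\sharp,\wt T^\sharp)\le K\varepsilon\le K/\sqrt m,\qquad\text{where}\quad\varepsilon=\frac1\sigma+\frac1\ell+\sqrt{\frac{|z_y|}{\sigma\ell}} .
\]
\end{proposition}
\begin{proof}
Take $c_0\le1/16$. By~\eqref{elem}, $\sigma^2\ge cm$, which gives the second inequality. With the notation of Proposition~\ref{left}, let $R_0(\omega)=Q(\omega)/\sqrt{\Lambda+\omega}$.

Apply Proposition~\ref{lower}(b) on $[y-c\sigma L(\omega),y]$, with $c$ small. On this interval $1+z_u^2\le K(\Lambda+\omega)$ and $u-r\ge\sigma/(2\sqrt\Lambda)$. Therefore
\[
R_*(\omega)\ge cR_0(\omega),\qquad\omega\le\sigma^2 .
\]
Letting $\omega\to0$ gives $\Var\wt T\ge cL(0)\Lambda^{-3/2}$. Proposition~\ref{left} gives $|\Var T-\Var\wt T|\le KL(0)/(\sigma\Lambda)$. The ratio $\beta=\sd T/\sd\wt T$ thus satisfies
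\[
|\beta^2-1|\le K\sqrt\Lambda/\sigma\le K(1/\sigma+|z_y|/\sigma+1/\ell).
\]
This is at most $1/2$ if $c_0$ is small and $m$ is large.

By Proposition~\ref{left}, $D=\cL(\Psi-\wt\Psi(\beta\,\cdot))$ is bounded by $KQ(|\alpha|)/\sigma$ on $\Omega$. By the choice of $\beta$, it has a zero of order at least three at the origin. Schwarz's lemma on $|\alpha|\le c\Lambda$ shows that one can take in~\eqref{sm1}
\[
E(\omega)=K\frac{\omega}{\sigma\sqrt{\Lambda+\omega}}\,R_0(\omega),\qquad\omega\le c\sigma^2 .
\]

If $\omega\le\Lambda$, then
\[
\frac{\omega^2}{\sigma^2(\Lambda+\omega)R_0(\omega)}=\max\Bigl(\frac1{\sigma^2},\frac{\sqrt{\Lambda+\omega}}{\sigma\ell}\Bigr)\le K\varepsilon^2 .
\]
If $\omega\ge\Lambda$, then $R_0\asymp\min(\ell\sqrt\omega/\sigma,\omega)$, so that $\sqrt\omega/\sigma\le K(R_0/\ell+\sqrt{R_0}/\sigma)$. In both cases $E\le K\varepsilon(R_0^{3/2}+R_0^2)$.

Since $R_0(\omega)/\sqrt\omega$ is non-decreasing, $\diff\omega/\omega\le2\diff R_0/R_0$. The part $\omega\le c\sigma^2$ of~\eqref{sm1} is therefore at most $K\varepsilon$. By~\eqref{tail}, the rest is at most $Ke^{-c\min(\ell,\sigma^2)}\le K\varepsilon$.
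\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $y\le N\nu-c_0\sigma^2$, use Proposition~\ref{super}. If $x\le N\nu$ and $-c_0\sigma^2<y-N\nu\le z_0\sigma$, use Proposition~\ref{crit}. In the remaining cases $y>N\nu$, and one of Propositions~\ref{high}, \ref{mix} and~\ref{meta} applies.
\end{proof}

\section{Optimality}\label{secopt}

\begin{proof}[Proof of Theorem~\ref{opt}(a)]
The upper bound follows from Theorem~\ref{main}, as $m\ge n$. For the lower bound, let $\nu\to1$. Then $\delta\to-\infty$ and $\xi^2-\delta^2\to\infty$, so $\wt T^\sharp$ tends to $\cG$ in total variation by Proposition~\ref{super}. The characteristic function of $T$ tends to
\[
\varphi(\omega)=\prod_{j=j_0}^{N-x}(1-i\omega/j)^{-1},\qquad j_0=N-y+1 .
\]

The quantity $\Im(\varphi(2\omega)\overline{\varphi(\omega)}^2)$ vanishes for every Gaussian law, and is $6$-Lipschitz for the total variation distance. Take $\omega=cj_0/\sqrt n$ with $c$ small. For $k=2,3$ one has $\sum_jj^{-k}\asymp n/j_0^k$. Hence $|\varphi(\omega)|$ and $|\varphi(2\omega)|$ are at least $1/2$, and the modulus of the phase is
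\[
\sum_j\bigl(2\arctan(\omega/j)-\arctan(2\omega/j)\bigr)\asymp\sum_j(\omega/j)^3\asymp n^{-1/2}.
\]
It is at most $1$ for small $c$, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}(b)]
Constants may now depend on $\nu$. Without reflection, the hitting time of $\delta$ from $\xi<\delta$ has Laplace transform $F_\xi/F_\delta$, see Darling and Siegert~\cite{DS}, where
\begin{equation}\label{DS}
\begin{split}
F_z(\alpha)&=\frac1{\Gamma(\alpha)}\int_0^\infty e^{zt-t^2/2}t^{\alpha-1}\diff t\\
&=|z|^{-\alpha}\Bigl(1-\frac{\alpha(\alpha+1)}{2z^2}+O(z^{-4})\Bigr),\qquad z\to-\infty .
\end{split}
\end{equation}
The function $F_z$ is entire, and the expansion is the standard one for parabolic cylinder functions~\cite{Olver}. Put $P_z(\omega)=\log|F_z(i\omega)|$. One has
\[
P_0(\omega)=\frac12\log\cosh\frac{\pi\omega}2,\qquad w_0(\alpha):=w^\circ(0,\alpha)=\sqrt2\,\frac{\Gamma((\alpha+1)/2)}{\Gamma(\alpha/2)} .
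\]

By Proposition~3 of~\cite{FR},
\[
e^{\Psi(\alpha)}=\int_0^1(1-u)^{N\mu}\Bigl(1+\frac\mu\nu u\Bigr)^{N\nu}u^{\alpha-1}\diff u\Bigm/\int_0^1(1-u)^Nu^{\alpha-1}\diff u .
\]
The denominator is $\Gamma(\alpha)N^{-\alpha}(1+O(1/N))$. With $u=\nu t/\sigma$, the product of the first two factors in the numerator equals
\[
e^{-t^2/2}\Bigl(1+\frac{\mu-\nu}{3\sigma}t^3\Bigr)+O\bigl(\sigma^{-2}t^4e^{-ct^2}\bigr).
\]
The two correction terms are integrable against $t^{\alpha-1}$ for $\Re\alpha>-1$, so the resulting expansion extends to $\alpha=i\omega$. For fixed $\omega>0$,
\begin{equation}\label{edge}
R(\omega)=P_0(\omega)+\frac{\mu-\nu}{3\sigma}\Re\bigl[(1+i\omega)w_0(i\omega)\bigr]+O(\sigma^{-2}).
\end{equation}

Suppose that the statement fails. Along a subsequence there are $\beta>0$ and $\xi<\delta$ such that, for each $\omega$,
\begin{equation}\label{contra}
\wt R(\beta\omega)=P_\delta(\beta\omega)-P_\xi(\beta\omega)=R(\omega)+o(1/\sigma).
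\end{equation}
In particular $\wt R(\beta\omega)\to P_0(\omega)\asymp\omega^2/(1+\omega)$. One first identifies the limits of the parameters, passing freely to subsequences. Let $l=\delta-\xi$.

Assume that $\delta\to+\infty$. If $\delta^2-\xi_+^2\to\infty$, Proposition~\ref{ouexp} gives $e^{-2\wt R(\beta\omega)}=(1+\beta'^2\omega^2)^{-1}+o(1)$ for some sequence $\beta'$. This cannot tend to $1/\cosh(\pi\omega/2)$. Hence $l\delta$ is bounded, and $\wt R(\beta\omega)\le K(1+l\sqrt{\beta\omega})$ by Proposition~\ref{apriori}(a). The linear growth of $P_0$ forces $l\sqrt\beta\to\infty$, and so $\beta/\delta^2\to\infty$. Proposition~\ref{lower}(a) then gives $\wt R(\beta)\ge cl\sqrt\beta\to\infty$, a contradiction.

Thus $\delta$ is bounded from above. For $z\le\delta$, Relation~\eqref{spec} and Propositions~\ref{apriori} and~\ref{lower}(a) give $\Re w^\circ(z,i\omega)\asymp\omega^2(1+z^2+\omega)^{-3/2}$. With $t=(1+\delta^2)/\beta$, integration in $z$ yields
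\[
\wt R(\beta\omega)\asymp\frac{\omega^2}{(t+\omega)^{3/2}}\min\bigl(l\sqrt\beta,\ \beta\sqrt{t+\omega}\bigr),
\]
with constants independent of $\omega$.

If $t\to\infty$, the limit would be quadratic at infinity. If $t\to0$, it would be at least $c\omega$ near $0$. Hence $t\asymp1$, and for each $\omega$ one has eventually $\min(l\sqrt{\beta/(1+\omega)},\beta)\asymp1$. This forces $l\sqrt\beta\to\infty$ and $\beta\asymp1$.

One may therefore assume that $\beta\to\beta_\infty>0$, $\delta\to\delta_\infty\in\R$ and $\xi\to-\infty$. Then $P_{\delta_\infty}(\beta_\infty\omega)=P_0(\omega)$ for all $\omega$. For large $\omega$,
\[
P_z(\omega)-P_0(\omega)=\int_0^z\Re w^\circ(z',i\omega)\diff z'=O(\sqrt\omega),
\]
so $\beta_\infty=1$. The integrand is positive, so $\delta_\infty=0$.

Let $\varepsilon=|\beta-1|+|\delta|+\xi^{-2}+1/\sigma$. Expanding~\eqref{contra} with \eqref{DS} and~\eqref{edge} gives, for each $\omega$,
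\[
(\beta-1)\,\omega P_0'(\omega)+\delta\Re w_0(i\omega)-\frac{\omega^2}{2\xi^2}-\frac{\mu-\nu}{3\sigma}\Re\bigl[(1+i\omega)w_0(i\omega)\bigr]=o(\varepsilon).
\]
Divide by $\varepsilon$ and pass to a subsequence. Since $\mu\ne\nu$, one obtains a non-trivial linear relation between the four functions of $\omega$ on the left. But $w_0(i\omega)\sim\sqrt{i\omega}$, so these functions have exact orders $\omega$, $\omega^{1/2}$, $\omega^2$ and $\omega^{3/2}$ at infinity. They are linearly independent, and this contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
D.~J. Aldous and M.~Brown, \emph{Inequalities for rare events in time-reversible Markov chains I}, Stochastic Inequalities, IMS Lecture Notes Monogr. Ser., vol.~22, 1992, pp.~1--16.

\bibitem{BBF}
J.~Barrera, O.~Bertoncini, and R.~Fern\'andez, \emph{Abrupt convergence and escape behavior for birth and death chains}, J. Stat. Phys. \textbf{137} (2009), arXiv:0903.1832.

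\bibitem{Bingham}
N.~H. Bingham, \emph{Fluctuation theory for the Ehrenfest urn}, Adv. in Appl. Probab. \textbf{23} (1991), 598--611.

\bibitem{DS}
D.~A. Darling and A.~J.~F. Siegert, \emph{The first passage problem for a continuous Markov process}, Ann. Math. Statist. \textbf{24} (1953), 624--639.

\bibitem{FR}
M.~Feuillet and Ph.~Robert, \emph{On the transient behavior of Ehrenfest and Engset processes}, Adv. in Appl. Probab. \textbf{44} (2012), arXiv:1108.6228.

\bibitem{FH}
Ph.~Flajolet and T.~Huillet, \emph{Analytic combinatorics of the Mabinogion urn}, Fifth Colloquium on Mathematics and Computer Science, DMTCS Proceedings, 2008.

\bibitem{KK}
I.~S. Kac and M.~G. Krein, \emph{On the spectral functions of the string}, Amer. Math. Soc. Transl. (2) \textbf{103} (1974), 19--102.

\bibitem{Keilson}
J.~Keilson, \emph{Markov chain models---rarity and exponentiality}, Springer, New York, 1979.

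\bibitem{Kent}
J.~T. Kent, \emph{The spectral decomposition of a diffusion hitting time}, Ann. Probab. \textbf{10} (1982), 207--219.

\bibitem{LW}
X.-C. Li and R.~Wong, \emph{A uniform asymptotic expansion for Krawtchouk polynomials}, J. Approx. Theory \textbf{106} (2000), 155--184.

\bibitem{Olver}
F.~W.~J. Olver, \emph{Asymptotics and special functions}, Academic Press, New York, 1974.

\bibitem{Xin}
C.~Xin, M.~Zhao, Q.~Yao, and E.~Cui, \emph{On the distribution of the hitting time for the $N$-urn Ehrenfest model}, arXiv:1810.04219.

\bibitem{ZS}
A.~M. Zubkov and A.~A. Serov, \emph{A full proof of universal inequalities for the distribution function of the binomial law}, arXiv:1207.3838.

\end{thebibliography}
\end{document}
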